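\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\pa{\partial}
\def\eps{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Stationary waves in the lowest Landau level]{On the stationary waves of the cubic lowest Landau level equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard, Germain and Thomann found all finite mass stationary waves of the cubic lowest Landau level equation that have finitely many zeros, and decided which ones are stable. We give a short, self-contained proof of their theorem. Stability is read off from one orthogonal expansion of $u(z_1)u(z_2)$, with no constrained Hessian and no profile decomposition. We also sharpen their decay estimate for general stationary waves to the optimal exponent.
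\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation}
Let $L$ be Lebesgue measure on $\C$, and let $\Pi$ be the orthogonal projector of $L^2(\C)$ onto
$$
\E=\big\{u=f(z)e^{-|z|^2/2}\;:\;f\text{ entire}\big\}\cap L^2(\C).
$$
The cubic lowest Landau level equation, a model for rapidly rotating condensates \cite{ABN,Nier}, is
\begin{equation}\label{LLL}\tag{LLL}
i\pa_tu=\Pi(|u|^2u).
\end{equation}
It has a global flow on $\E$ and on $L^{2,1}_\E=\{u\in\E: zu\in L^2\}$. A \emph{stationary wave} is a nonzero $u\in\E$ such that, for some real $\lambda,\mu$,
\begin{equation}\label{statu}
\lambda u+\mu(z\pa_z-\ov z\pa_{\ov z})u=\Pi(|u|^2u).
\end{equation}
A set is \emph{stable} in $\E$ (or in $L^{2,1}_\E$) if, for each $\eps>0$, all solutions starting close enough to it in that space stay within $\eps$ of it for all $t\in\R$. A wave is \emph{orbitally stable} for a group of symmetries if its orbit is stable.

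\subsection{Main results}

\subsubsection{Waves with finitely many zeros}
Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.4]{GGT}.

\begin{thm}[G\'erard, Germain, Thomann]\label{main}
For $n\geq0$, $\alpha\in\C$ and $b\geq0$, let
$$
u_n^\alpha=(z-\ov\alpha)^ne^{\alpha z-\frac{|\alpha|^2}2-\frac{|z|^2}2},\qquad
v_b=\Big(z-\frac{b(2+b^2)}{1+b^2}\Big)e^{\frac{b}{1+b^2}z-\frac{|z|^2}2}.
$$
\begin{itemize}
\item[(i)] Modulo constant factors and space rotations, these functions are exactly the stationary waves with finitely many zeros. The $u_n^\alpha$ solve \eqref{statu} with $\mu=0$.
\item[(ii)] In $L^{2,1}_\E$, the waves $u_0^\alpha$ and $u_1^\alpha$ are orbitally stable for phase rotations, and $v_b$ is orbitally stable for phase and space rotations.
\item[(iii)] The set $\{e^{i\theta}u_0^\alpha:\theta\in\R,\ \alpha\in\C\}$ is stable in $\E$.
\item[(iv)] For $n\geq2$, the wave $u_n^\alpha$ is unstable. There are data tending to it in $L^{2,1}_\E$ whose solutions all leave a fixed $L^2$ neighborhood of $\{e^{i\theta}u_n^\beta:\theta\in\R,\ \beta\in\C\}$.
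\end{itemize}
\end{thm}

We also recover the rate in \cite[Theorem 7.9]{GGT}. In (ii) and (iii), a small initial distance $\delta$ leads to a distance $O(\sqrt\delta)$ for all times. Our proof gives $O(\delta)$, except for $u_1^\alpha$ and $v_0=u_1^0$.

\subsubsection{Decay of general waves}
The same tools yield a second result, which is not used in the proof of the first.

\begin{thm}\label{decay}
Every stationary wave satisfies $|u(z)|\leq Ce^{C|z|-|z|^2/2}$ for some $C$, and has $O(R)$ zeros in the disc $|z|<R$ as $R\to\infty$.
\end{thm}

In \cite[Theorem 1.3]{GGT} one finds $|z|^\eta$ and $R^\eta$ in place of $C|z|$ and $R$, for $\eta>1.226\dots$, and the bound above is suggested in \cite[Remark 5.4]{GGT}. The exponent $1$ is optimal, because $\sinh(\alpha z)e^{-|z|^2/2}$ is stationary \cite[Appendix A]{GGT}.

\subsection{Comparison with earlier work}
The principal simplification concerns stability. In \cite{GGT}, assertion (ii) comes from three separate constrained Hessians, whose signs are determined mode by mode. Assertion (iii) uses a profile decomposition, modulation and a further Hessian. Here both follow from expanding $f(z_1)f(z_2)$ in powers of $z_1-z_2$.

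This expansion is classical in the many-body problem: see Papenbrock--Bertsch \cite{PB}, Hussein--Vorov \cite{HV}, and especially Lewin--Seiringer \cite[Section 2.2]{LS}, whose argument gives the inequality $D\geq0$ of Proposition \ref{propD}. The functional $D$ appears in De Clerck--Evnin \cite{DE}. Schwinte \cite{Sch}, in the work closest to ours, proved $D\geq0$ and found the equality cases by studying a sequence of matrices. We obtain the equality cases by counting zeros, and deduce (ii) by compactness in the manner of Cazenave--Lions \cite{CL}. For (iii) we prove a local quantitative form of the $L^4$ case of Carlen's inequality \cite{Carlen}. Far more general estimates are in \cite{GGRT,FNT}, from which we borrow only the idea of centering $u$ at its maximum.

For (i) we keep the strategy of \cite{ABN,GGT}, namely Hadamard factorization followed by a comparison of coefficients. A growth estimate replaces the evaluation of general Gaussian integrals. After a translation, two scalar conditions replace the nonlinear system of four equations in \cite{GGT}. For (iv) we use the unstable modes found in \cite{GHT,GGT}. We verify the sign condition and conclude by the usual Duhamel argument (see for instance \cite{GS}). All results taken from these papers are proved below where they are needed.

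\subsection{Organization of the paper}
Section \ref{S2} rewrites the equation for the entire function $f$. Theorem \ref{main} is proved in Sections \ref{S3} and \ref{S4}, and Theorem \ref{decay} in Section \ref{S5}. Appendix \ref{App} supplies the rate of stability for $v_b$ and $u_1^\alpha$.

\section{Holomorphic coordinates, symmetries and conserved quantities}\label{S2}

\subsection{The Fock space}
We always write $u=fe^{-|z|^2/2}$. Then $\E$ becomes the space $\F$ of entire functions with
$$\|f\|^2=\frac1\pi\int_\C|f|^2e^{-|z|^2}dL<\infty .$$
The functions $e_n=z^n/\sqrt{n!}$ form an orthonormal basis, and $\pa=\pa_z$ is adjoint to multiplication by $z$. The Cauchy--Schwarz inequality and the density of polynomials give
\begin{equation}\label{point}
|u(z)|\leq\|f\|,\qquad u(z)\to0\quad\text{as }|z|\to\infty.
\end{equation}
The space $L^{2,1}_\E$ becomes the space $X$ with norm $\|f\|_X^2=\|zf\|^2=\|f\|^2+\|f'\|^2$. It embeds compactly in $\F$, since $\|\sum c_ne_n\|_X^2=\sum(n+1)|c_n|^2$.

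By \eqref{point} and Hadamard's factorization theorem, any $f\in\F$ with finitely many zeros has the form
\begin{equation}\label{Had}
f=p(z)e^{Az^2+Bz},\qquad p\text{ a polynomial}.
\end{equation}

\subsection{The nonlinearity}
Let $N(f_1,f_2,f_3)=2e^{|z|^2/2}\,\Pi(u_1u_2\ov{u_3})$ and $N(f)=N(f,f,f)$. In other words,
\begin{equation}\label{four}
\la N(f_1,f_2,f_3),f_4\ra=\frac2\pi\int_\C u_1u_2\ov{u_3u_4}\,dL .
\end{equation}
By \eqref{point}, $N$ is bounded from $\F^3$ to $\F$. Also $N(f)\neq0$ if $f\neq0$. After rescaling $t$, $\lambda$ and $\mu$ by a factor $2$, equations \eqref{LLL} and \eqref{statu} read
\begin{equation}\label{eqf}
i\pa_tf=N(f)\qquad\text{and}\qquad\lambda f+\mu zf'=N(f).
\end{equation}
Since $\frac2\pi\int|z|^{2m}e^{-2|z|^2}dL=2^{-m}m!$, formula \eqref{four} gives (compare \cite{ABN})
\begin{equation}\label{mono}
N(z^j,z^k,z^\ell)=2^{-j-k}\,\pa^\ell z^{j+k}.
\end{equation}
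It follows that
$$
N(f_1,f_2,f_3)(z)=\frac1\pi\int_\C(f_1f_2)\Big(\frac{z+w}2\Big)\ov{f_3(w)}\,e^{-|w|^2}dL(w).
$$
Indeed, the two sides agree on monomials by the binomial formula, and for fixed $z$ both are continuous on $\F^3$ by \eqref{point}. In particular,
\begin{equation}\label{mid}
|N(f)(z)|\leq\frac{\|f\|}\pi\int_\C\Big|f\Big(\frac{z+w}2\Big)\Big|^2e^{-|w|^2/2}\,dL(w).
\end{equation}
Let $\tau(f)$ be the infimum of the $a>0$ for which $fe^{-a|z|^2}$ is bounded.

\begin{lem}\label{type}
If $0<\tau(f)<\frac12$, then $\tau(N(f))<\tau(f)$.
\end{lem}

\begin{proof}
Write $\tau=\tau(f)$ and let $\tau<a<\frac12$. Completing the square in \eqref{mid},
$$|N(f)(z)|\lesssim\int_\C e^{\frac a2|z+w|^2-\frac12|w|^2}dL(w)\lesssim e^{\frac a{2-2a}|z|^2}.$$
Hence $\tau(N(f))\leq\tau/(2-2\tau)<\tau$.
\end{proof}

\subsection{Symmetries and conservation laws}
Space rotations and magnetic translations are the unitary maps
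$$L_\theta f(z)=f(e^{i\theta}z),\qquad T_\alpha f(z)=e^{\alpha z-|\alpha|^2/2}f(z-\ov\alpha).$$
The second one translates $u$ by $\ov\alpha$ and multiplies it by a function of modulus one. By \eqref{four}, both commute with $N$. Moreover,
\begin{equation}\label{comm}
zT_\alpha=T_\alpha(z+\ov\alpha),\qquad\pa T_\alpha=T_\alpha(\pa+\alpha),\qquad L_\theta T_\alpha=T_{e^{i\theta}\alpha}L_\theta,
\end{equation}
so $T_\alpha$ is an isomorphism of $X$. If $f(t)$ is a solution, so is $cf(|c|^2t)$. Constant factors therefore play no role, and $u_n^\alpha$ and $v_b$ may be replaced by
$$T_\alpha e_n\qquad\text{and}\qquad V_b=T_{b/(1+b^2)}(z-b).$$

Let us recall why the flow exists \cite{Nier}. By \eqref{mono}, we have $2\pa N(f_1,f_2,f_3)=N(f_1',f_2,f_3)+N(f_1,f_2',f_3)$. Thus $N$ is a bounded cubic vector field on $X$ as well as on $\F$, and $N(f)'=N(f,f',f)$. Formula \eqref{four} now shows that $\la N(f),f\ra$ and $\la N(f)',f'\ra$ are real, and that $\la N(f),f'\ra=\la f,N(f)'\ra$. This gives the conservation of
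$$M=\|f\|^2,\qquad P=\|f'\|^2,\qquad Q=\la zf,f\ra=\la f,f'\ra,$$
the last two for $f\in X$. Solutions are therefore global in both spaces. The energy
$$H=\frac2\pi\int_\C|u|^4dL=\big\|f(\cdot/\sqrt2)^2\big\|^2$$
is conserved too, since $\frac{dH}{dt}=4\,\mathrm{Re}\la N(f),\pa_tf\ra=0$.

\section{Stationary waves with finitely many zeros}\label{S3}

We prove (i) in Theorem \ref{main}. Let $f$ be a stationary wave of the form \eqref{Had}.

\step{Step 1: $A=0$.} We have $|A|<\frac12$. Otherwise $|u(z)u(-z)|\geq|p(z)p(-z)|$ on the line where $Az^2\geq0$, contradicting \eqref{point}. Now $f$ and $N(f)=\lambda f+\mu zf'$ are both nonzero polynomials times $e^{Az^2+Bz}$. So $\tau(N(f))=\tau(f)=|A|$, and Lemma \ref{type} forces $A=0$.

\step{Step 2: counting degrees.} Up to a factor, we can now write $f=T_\alpha q$ with $q=\sum q_\ell z^\ell$ a monic polynomial of degree $n$. By \eqref{mono} and \eqref{comm}, the stationary equation is
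\begin{equation}\label{poly}
\sum_\ell\ov{q_\ell}\,\pa^\ell\big[q(z/2)^2\big]=\lambda q+\mu(z+\ov\alpha)(q'+\alpha q).
\end{equation}
If $q$ vanishes to order exactly $m$ at $0$, the left side has degree $2n-m$. The right side has degree at most $n+1$. Hence $m\geq n-1$.

If $m=n$, then $q=z^n$. This does solve \eqref{poly} with $\mu=0$, and gives $u_n^\alpha$.

\step{Step 3: the case $m=n-1$.} After a rotation, $q=z^{n-1}(z-b)$ with $b>0$. The left side of \eqref{poly} is then
$$4^{-n}(\pa^n-b\,\pa^{n-1})\big[z^{2n-2}(z-2b)^2\big].$$
The coefficient of $z^{n+1}$ and, if $n\geq2$, that of $z^{n-2}$ give respectively
$$\mu\alpha=-\frac b{4^n}\,\frac{(2n)!}{(n+1)!}\qquad\text{and}\qquad\mu\ov\alpha=-\frac{4b}{4^n}\,\frac{(2n-2)!}{(n-1)!}.$$
The quotient of the right sides is $\frac{2n-1}{2n+2}<1$, so $n\geq2$ is impossible.

Thus $n=1$, $\mu\alpha=-b/4$ and $\alpha$ is real. Evaluating \eqref{poly} at $z=b$ gives $\mu(b+\alpha)=-(2b+b^3)/4$. These two relations amount to
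$$\mu=-\frac{1+b^2}4,\qquad\alpha=\frac b{1+b^2},$$
so $f=V_b$. Conversely, for these values the real polynomial $N(q)-\mu(z+\alpha)(q'+\alpha q)$ has degree at most one and vanishes at $b$. It is therefore a real multiple of $q$, and $V_b$ is stationary. \qed

\section{Variational identities and stability}\label{S4}

\subsection{Expansion in the relative variable}
For $f\in\F$, consider the function
$$F(x,y)=f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big)=\sum_{k\geq0}g_k(x)\,e_{2k}(y),\qquad x,y\in\C.$$
Only even powers occur because $F$ is even in $y$. It is obtained from $f\otimes f$ by a unitary change of variables in $\C^2$, and $\pa_yF$ is obtained in the same way from $(f'\otimes f-f\otimes f')/\sqrt2$. Taking norms in $\F\otimes\F$, and noting that $g_0=f(\cdot/\sqrt2)^2$, we find
\begin{equation}\label{key}
H=\|g_0\|^2,\qquad M^2=\sum_{k\geq0}\|g_k\|^2,\qquad MP-|Q|^2=\sum_{k\geq0}2k\|g_k\|^2,
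\end{equation}
the last identity for $f\in X$. In particular $H\leq M^2$.

\begin{prop}\label{propD}
On $X$, the conserved quantity $D=H-M^2+\frac12(MP-|Q|^2)$ is nonnegative. It vanishes exactly on the functions $p(z)e^{\alpha z}$ with $p$ a polynomial of degree at most one.
\end{prop}

\begin{proof}
By \eqref{key},
\begin{equation}\label{sos}
D=\sum_{k\geq2}(k-1)\|g_k\|^2.
\end{equation}
So $D\geq0$, with equality if and only if $F$ is a polynomial of degree at most two in $y$. This holds for the functions listed. Conversely, suppose it holds and $f\neq0$. Then $f(y)f(-y)$ is a nonzero polynomial of degree at most two, so $f$ has at most one zero, counted with multiplicity. Thus \eqref{Had} holds with $\deg p\leq1$, and $f(y)f(-y)=p(y)p(-y)e^{2Ay^2}$ shows that $A=0$.
\end{proof}

For $f=cT_\alpha(z-\beta)$, the relations \eqref{comm} give
\begin{equation}\label{inv}
MP-|Q|^2=|c|^4,\qquad M=|c|^2(1+|\beta|^2),\qquad Q=\ov\alpha M-|c|^2\beta.
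\end{equation}
For the first formula, note that $MP-|Q|^2$ is the Gram determinant of $(f,f')$, which equals that of $(cz,c)$.

\subsection{Stability in $L^{2,1}_\E$: proof of (ii)}
Take solutions whose data tend to $V_b$ in $X$, and let $f_j$ be their values at arbitrary times. We must show that a subsequence of $(f_j)$ converges in $X$ to a point of the orbit of $V_b$.

By conservation, $M,P,Q,H$ tend along $(f_j)$ to their values at $V_b$. A subsequence thus converges to some $f$, weakly in $X$ and strongly in $\F$. The quantities $M,Q,H$ pass to the limit, and $P(f)\leq P(V_b)$. Since $D(V_b)=0$,
$$0\leq D(f)=\tfrac12M(V_b)\big(P(f)-P(V_b)\big)\leq0.$$
Hence $P(f)=P(V_b)$, so the convergence is strong in $X$, and $D(f)=0$.

By Proposition \ref{propD}, $f=pe^{\alpha z}$ with $\deg p\leq1$. By \eqref{inv} for $V_b$, the function $f$ has $MP-|Q|^2=1$, $M=1+b^2$ and $Q=0$. The first equality excludes a constant $p$, so $f=cT_\alpha(z-\beta)$. After phase and space rotations, $c>0$ and $\beta\geq0$. Now \eqref{inv} gives successively $c=1$, $\beta=b$ and $\alpha=b/(1+b^2)$, that is, $f=V_b$.

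This proves the stability of $v_b$. For $b=0$ the orbit is $\{e^{i\theta}z\}$, and applying $T_\alpha$ gives the statement for $u_1^\alpha$.

For $u_0^\alpha$ we may likewise take $\alpha=0$. If the datum is within $\delta$ of $1$ in $X$, then $\|f(t,\cdot)-f(t,0)\|_X^2\leq2P\leq2\delta^2$. Conservation of $M$ then gives $|f(t,0)|=1+O(\delta)$. \qed

\subsection{Stability in $\E$: proof of (iii)}

\begin{lem}
Let $f\in\F\setminus\{0\}$, $c=\max|u|$ and $s=\sqrt{M-c^2}$. Then $f$ is at distance $s$ from some $ce^{i\theta}T_\alpha1$, and
\begin{equation}\label{gauss}
c(c-2s)s^2\leq M^2-H\leq2Ms^2.
\end{equation}
\end{lem}

\begin{proof}
After a magnetic translation and a change of phase, $u(0)=c$. As $|u|$ is maximal at $0$, we have $f'(0)=0$. So $f=c+h$, where $h$ vanishes to second order at $0$ and $\|h\|=s$. The function $\tilde h=h(\cdot/\sqrt2)$ satisfies $\|\tilde h\|\leq s/2$, and $\|\tilde h^2\|=H(h)^{1/2}\leq s^2$. Therefore
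$$c^4\leq H=c^4+\|2c\tilde h+\tilde h^2\|^2\leq c^4+(cs+s^2)^2.$$
Subtracting from $M^2=(c^2+s^2)^2$ gives \eqref{gauss}.
\end{proof}

Consider a datum $f_0$ with $\|f_0-1\|\leq\delta$, where $\delta$ is small. Initially $s^2\leq\|f_0\|^2-|f_0(0)|^2\leq\delta^2$. Hence $M^2-H\leq2M\delta^2$ for all times. As long as $s\leq c/4$, we have $c(c-2s)\geq\frac8{17}M$, so \eqref{gauss} gives $s\leq3\delta$ and then $c=1+O(\delta)$. Since $c$ and $s$ are continuous in time by \eqref{point}, these bounds hold for all $t$. The solution thus stays within $O(\delta)$ of $\{e^{i\theta}T_\alpha1\}$. \qed

\subsection{Instability: proof of (iv)}
It is enough to treat $e_n$. We work with functions having the parity of $e_n$, a property preserved by the flow.

\step{Step 1: a growing mode.} By \eqref{mono}, $N(e_n)=\omega e_n$ with $\omega=4^{-n}\binom{2n}n$. Write $f=e^{-i\omega t}(e_n+h)$, so that $\pa_th=\mathcal Lh+O(\|h\|^2)$ for $\|h\|\leq1$. For $h=\sum h_ke_k$, formula \eqref{mono} turns the linear equation $\pa_th=\mathcal Lh$ into
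$$i\dot h_k=a_kh_k+d_k\ov{h_{2n-k}},\qquad a_k=\frac2{2^{n+k}}\binom{n+k}n-\omega,\qquad d_k=\frac{\omega\,n!}{\sqrt{k!(2n-k)!}},$$
where the term with $d_k$ is absent for $k>2n$. The modes $k>2n$ keep their modulus. The mode $h_n$ grows at most linearly, because $a_n=d_n$. For $k<n$, the pair $(h_k,\ov{h_{2n-k}})$ evolves by $e^{-itA_k}$, where
$$A_k=\begin{pmatrix}a_k&d_k\\-d_k&-a_{2n-k}\end{pmatrix}.$$
This real matrix has nonreal eigenvalues when $(a_k+a_{2n-k})^2<4d_k^2$. We claim that this happens for $k=n-2$. Here
$$\frac{a_{n-2}}\omega=\frac{2n-3}{2n-1},\qquad\frac{a_{n+2}}\omega=\frac{n-1}{n+2},\qquad\frac{d_{n-2}^2}{\omega^2}=\frac{n(n-1)}{(n+1)(n+2)}.$$
After multiplication by $\big(\frac{n+2}{2\omega}\big)^2$, the claim reads $(n-\kappa)^2<n^2-\frac{2n}{n+1}$, with $\kappa=\frac5{4n-2}<1$. It holds because $(n-\kappa)^2<n^2-(2n-1)\kappa=n^2-\frac52$.

Let $\sigma>0$ be the largest imaginary part of an eigenvalue of the matrices $A_k$ with $k<n$ and $k\equiv n\pmod 2$. Then $\|e^{t\mathcal L}\|\lesssim e^{3\sigma t/2}$ for $t\geq0$. An eigenvector provides a solution $\chi(t)$ of the linear equation which is polynomial in $z$, orthogonal to $e_n$, and of norm $e^{\sigma t}$.

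\step{Step 2: the nonlinear solution.} Take $h(0)=\delta\chi(0)$, which tends to $0$ in $X$ with $\delta$. As long as $\|h(t)\|\leq2\delta e^{\sigma t}\leq1$, Duhamel's formula gives
$$\|h(t)-\delta\chi(t)\|\leq C\int_0^te^{3\sigma(t-t')/2}\delta^2e^{2\sigma t'}dt'\leq C_1(\delta e^{\sigma t})^2,$$
with $C_1\geq1$ independent of $\delta$. By continuity, this holds up to the time $t_\delta$ at which $\delta e^{\sigma t_\delta}=\eps:=1/(2C_1)$. At that time, $f$ is at distance at least $\eps/2$ from $\C e_n$.

\step{Step 3: translations.} Suppose that $\|f(t_\delta)-e^{i\theta}T_\beta e_n\|\to0$ along a sequence $\delta\to0$, with $\theta,\beta$ depending on $\delta$. By parity the same holds with $-\beta$, so $\|T_\beta e_n-T_{-\beta}e_n\|\to0$. The translates of $|z|^ne^{-|z|^2/2}$ by $\ov\beta$ and $-\ov\beta$ then become close in $L^2$, which forces $\beta\to0$. This contradicts Step 2, and completes the proof of Theorem \ref{main}. \qed

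\section{Decay of general stationary waves}\label{S5}

We prove Theorem \ref{decay}. Let $K(R)=\max_{|z|\leq R}|f|$. It suffices to show that $\log K(R)=O(R)$, since the count of zeros then follows from Jensen's formula. We may assume that $f=\sum c_kz^k$ is not a polynomial.

\step{Step 1: inverting $\lambda+\mu z\pa$.} For large $R$,
\begin{equation}\label{invert}
K(R)\leq C\max_{|z|=R}|N(f)|.
\end{equation}
If $\mu=0$ this is clear, as $\lambda\neq0$. Otherwise $(\lambda+\mu k)^{-1}$ is square summable over $k>k_0$, for some $k_0$. Since $N(f)=\sum(\lambda+\mu k)c_kz^k$, Cauchy--Schwarz and Parseval bound $\sum_{k>k_0}|c_k|R^k$ by the right side of \eqref{invert}. The remaining terms are $O(R^{k_0})=o(K(R))$.

\step{Step 2: $\tau(f)=0$.} In terms of $u$, the bound \eqref{mid} is
$$|N(f)(z)|e^{-|z|^2/2}\leq C\int_\C\Big|u\Big(\frac{z+w}2\Big)\Big|^2e^{-|z-w|^2/4}dL(w).$$
Let $\eps(R)=\sup_{|z|\geq R}|u|$. Splitting the integral at $|z-w|=|z|/2$ and using \eqref{invert}, we get for large $R$
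$$\eps(R)\leq C\eps(3R/4)^2+Ce^{-R^2/16}.$$
Fix a large $r$ such that $\eps(r)$ and $Ce^{-r^2/32}$ are at most $1/(4C)$. For some small $\gamma\in(0,\frac1{32})$, the inequality $\eps(R)\leq e^{-\gamma R^2}/(2C)$ holds on $[r,4r/3]$. Because $2(3/4)^2>1$, it extends by induction to all $R\geq r$. Thus $\tau(f)<\frac12$. By \eqref{invert}, $\tau(f)\leq\tau(N(f))$, so Lemma \ref{type} gives $\tau(f)=0$.

\step{Step 3: exponential type.} We now know that $K(|w|)^2e^{-|w|^2/2}$ is integrable. Split the integral in \eqref{mid} at $|w|=\rho$, and use $|f(\frac{z+w}2)|^2\leq K(|z|)^2+K(|w|)^2$ on the outer part. With \eqref{invert}, this gives
$$K(R)\leq C\Big[K\Big(\frac{R+\rho}2\Big)^2+K(R)^2e^{-\rho^2/2}+1\Big].$$
Choose $\rho=2\sqrt{\log K(R)}$, so that the middle term equals $1$. For a suitable $C_0\geq1$, the function $m=\log(C_0K)$ then satisfies
$$m(R)\leq2m\Big(\frac R2+\sqrt{m(R)}\Big)\qquad\text{for large }R.$$
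As $m$ is continuous, strictly increasing and unbounded, we can define $R_j$ for large $j$ by $m(R_j)=2^j$. The inequality says that $R_{j-1}\leq R_j/2+2^{j/2}$. Dividing by $2^{j-1}$ and summing,
$$2^{-j}R_j\geq2^{-k}R_k-5\cdot2^{-k/2}\qquad(j\geq k).$$
Since $m(R)=o(R^2)$ by Step 2, the right side is positive for some large fixed $k$. Hence $R_j\gtrsim2^j$, which means that $m(R)=O(R)$. \qed

\appendix

\section{The rate of stability}\label{App}

The rate $O(\delta)$ for $u_0^\alpha$ was obtained in Section \ref{S4}, in both spaces. The next proposition covers $v_b$ and, after a translation, $u_1^\alpha$.

\begin{prop}
If $\|f_0-V_b\|_X\leq\delta$ with $\delta$ small, the solution stays in $X$ within $O(\sqrt\delta)$ of the orbit of $V_b$ under phase and space rotations. If $b>0$, it stays within $O(\delta)$.
\end{prop}

\begin{proof}
Polarizing $f\mapsto(\sqrt{k-1}\,g_k)_{k\geq2}$ gives a bounded symmetric bilinear map $\Phi:X\times X\to\ell^2(\F)$, and $D(f)=\|\Phi(f,f)\|^2$ by \eqref{sos}. Write $V=V_b=c_0(z-\zeta)e^{\alpha_0z}$. The functions $pe^{\alpha z}$ with $\deg p=1$ form a manifold $\mathcal M$, whose tangent space at $V$ is $\{qe^{\alpha_0z}:\deg q\leq2\}$. Let $Y$ be the orthogonal complement of this space in $X$. We claim that
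\begin{equation}\label{coer}
\|h\|_X\leq C\|\Phi(V,h)\|\qquad\text{for }h\in Y.
\end{equation}

The quadratic part of $h\mapsto D(V+h)$ is $4\|\Phi(V,h)\|^2$. By the definition of $D$, it also equals $\frac12M(V)\|h'\|^2+O(\|h\|\,\|h\|_X)$. So $\|h\|_X\lesssim\|\Phi(V,h)\|+\|h\|$. As $X$ embeds compactly in $\F$, it is enough to check that $\Phi(V,\cdot)$ is injective on $Y$.

Suppose that $\Phi(V,h)=0$, and write $h=q(z-\zeta)e^{\alpha_0z}$ with $q$ entire. After rescaling the variables and shifting $x$, this means that $(x+y)q(x-y)+(x-y)q(x+y)$ has degree at most two in $y$. Its homogeneous part of degree $n+1$ is the $n$-th Taylor coefficient of $q$ times
$$(x^2-y^2)\big[(x-y)^{n-1}+(x+y)^{n-1}\big],$$
and this polynomial has degree at least four in $y$ when $n\geq3$. Thus $\deg q\leq2$, which proves \eqref{coer}.

By Theorem \ref{main} (ii), the value $f$ of the solution at any time is close to $V$, after phase and space rotations. The inverse function theorem gives $f=g+h$, with $g\in\mathcal M$ close to $V$ and $h\in Y$ small. Since $\Phi(g,g)=\Phi(V,V)=0$, the bound \eqref{coer} and the conservation of $D$ give
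$$\|h\|_X\lesssim\|\Phi(2g+h,h)\|=\sqrt{D(f)}=\|\Phi(f_0+V,f_0-V)\|\lesssim\delta.$$
So the values of $M,P,Q$ at $g=cT_\alpha(z-\beta)$ are within $O(\delta)$ of those at $V$. Rotate again so that $c>0$ and $\beta\geq0$. Then \eqref{inv} yields
$$c=1+O(\delta),\qquad\beta^2=b^2+O(\delta),\qquad\alpha=\frac\beta{1+\beta^2}+O(\delta).$$
Hence $\|g-V\|_X$ is $O(\sqrt\delta)$, and it is $O(\delta)$ if $b>0$.
\end{proof}

\end{document}
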